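\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\mathsf{accept}}
\newcommand{\rej}{\mathsf{reject}}
\newcommand{\abo}{\mathsf{abort}}
\newcommand{\Perf}{\mathsf{Perf}}

\title{A Quadratic Time Gap for\\ Probabilistic Tree-Walking Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gap theorem of Dwork and Stockmeyer states that two-way
probabilistic automata with bounded error recognise only regular word
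languages in expected time $2^{n^{o(1)}}$, and in particular in
polynomial time. We determine what becomes of this gap when words are
replaced by trees. The theorem fails: a probabilistic tree-walking
automaton recognises the perfect binary trees, with arbitrarily small
error, in expected time $O(n^2)$. On the other hand, every tree language
recognised with bounded error in time $o(n^2)$ is regular. This holds
for arbitrary real transition probabilities, and even if the time bound
is only met with high probability. The time at which non-regular tree
languages first appear is thus exactly quadratic.
\end{abstract}

\noindent\textbf{Keywords:} Probabilistic Automata, Tree-Walking
Automata, Time Complexity, Markov Chains

\section{Introduction}

Finite automata keep their expressive power under many changes of the
model. They may move their head in both directions, or they may toss
coins and err with a small probability~\cite{Rabin}, and they still
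recognise only regular languages. The combination of these two features
is an exception: Freivalds~\cite{Freivalds} designed a two-way
probabilistic automaton that recognises $\{a^nb^n\mid n\in\N\}$ with
bounded error.

His automaton runs in exponential expected time, which Greenberg and
Weiss~\cite{GW} showed to be necessary for this language. Dwork and
Stockmeyer~\cite{DS} then proved a general \emph{time gap}: if a two-way
probabilistic automaton recognises a non-regular language with bounded
error, then its expected running time is at least $2^{n^b}$, for some
$b>0$ and infinitely many $n$. Ka\c{n}eps and Freivalds~\cite{KF}
extended this to time bounds that hold with high probability, and showed
that the form of the bound cannot be improved.

The counterpart of a two-way automaton over trees is the tree-walking
automaton of Aho and Ullman~\cite{AU}, whose head travels along the edges
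of the input. Results on words often fail for this model. For instance,
non-deterministic tree-walking automata cannot be
determinised~\cite{BC06} and do not recognise all regular
languages~\cite{BC08}. We study the probabilistic version, and ask
whether polynomial time still forces regularity and, if not, which time
bound does. To our knowledge, neither question has been answered before.

The proof for words does not settle them. It shows that an automaton
running in time $T$ distinguishes only $(\log T)^{O(1)}$ prefixes,
whereas a non-regular language requires $n^{\Omega(1)}$ prefixes to be
distinguished, for infinitely many lengths $n$. The second fact is false
for trees. The language of \emph{perfect} binary trees, those whose
leaves all have the same depth, is not regular, and yet it splits the
trees with at most $n$ nodes into only $O(\log n)$ classes.

We replace this counting argument by a bound on the total effect that
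local modifications of the input can have on the probability of
acceptance. Section~\ref{sec:def} fixes the model. The remaining sections
contain the following results.
\begin{enumerate}
\item Section~\ref{sec:chains} shows that, in a Markov chain of expected
  duration $\tau$, the effects of disjoint local perturbations add up to
  $O(\sqrt\tau)$.
\item Section~\ref{sec:shrink} shows that a tree with $n$ nodes can be
  made smaller at $\Omega(n)$ disjoint places, each modification being
  such a perturbation.
\item Section~\ref{sec:gap} derives the gap theorem for trees: with
  bounded error, time $o(n^2)$ yields only regular languages
  (Theorem~\ref{thm:gap}).
\item Section~\ref{sec:perfect} shows that this is optimal: perfect
  trees are recognised in expected time $O(n^2)$
  (Theorem~\ref{thm:perfect}). Hence polynomial time does not force
  regularity. We also show that perfect trees can carry, in quadratic
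  time, the computations of arbitrary halting two-way probabilistic
  automata with bounded error.
\end{enumerate}

Both bounds come from the gambler's ruin. A fair random walk needs about
$n^2$ steps to cross $n$ positions, and its outcome is sensitive to a
bias at a single position. Our automaton uses such a walk to detect one
failure among linearly many noisy tests. Our lower bound says that no
faster process is sensitive to that many positions, and that every
non-regular language requires this sensitivity.

\section{Trees and Probabilistic Automata}\label{sec:def}

We consider finite ordered trees over a finite ranked alphabet of maximal
arity $d\geq1$. The \emph{size} $|t|$ of a tree is its number of nodes.
The \emph{child number} of a node is $j$ if it is the $j$-th child of its
parent, and $0$ if it is the root. A \emph{context} $C$ is a tree in
which exactly one leaf is a \emph{hole}, not counted in the size $|C|$.
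We write $C[s]$ for the result of plugging a tree $s$ into the hole.

Given a tree language $L$, a context $C$ \emph{separates} two trees $s$
and $s'$ if exactly one of $C[s]$ and $C[s']$ belongs to $L$. Two trees
are \emph{equivalent} if no context separates them. By the Myhill--Nerode
theorem for trees~\cite[Chap.~1]{TATA}, $L$ is regular if and only if
there are finitely many equivalence classes.

\begin{definition}
  A \emph{probabilistic tree-walking automaton}, or simply an
  \emph{automaton}, has a finite set $Q$ of states and an initial state
  $q_0$. To each state, label and child number, it assigns a probability
  distribution over the following instructions: accept; reject; or change
  state and either stay in place, move to a given child, or move to the
  parent. A move has probability $0$ if its target does not exist.
\end{definition}

The automaton starts at the root in state $q_0$. A \emph{step} executes
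one instruction, drawn according to the current state and to the label
and child number of the current node. Probabilities may be arbitrary
reals. When $d=1$, we recover two-way probabilistic automata over words.

\begin{definition}
  Let $\eps<1/2$, and let $T\colon\N\to[1,\infty)$ be non-decreasing. An
  automaton \emph{recognises $L$ with error $\eps$ in time $T$} if, on
  every tree $t$, with probability at least $1-\eps$, it halts within
  $T(|t|)$ steps and correctly answers whether $t\in L$. It does so
  \emph{in expected time $T$} if, on every tree $t$, it answers correctly
  with probability at least $1-\eps$, and its expected number of steps is
  at most $T(|t|)$.
\end{definition}

We speak of \emph{bounded error} when the value of $\eps<1/2$ is
irrelevant. The first notion is the more liberal one. Indeed, let
$\gamma=1/2-\eps$. By Markov's inequality, error $\eps$ in expected time
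$T$ implies error $\eps+\gamma/2<1/2$ in time $2T/\gamma$. We prove our
lower bounds for the first notion and our upper bounds for the second.

\section{Perturbations of Markov Chains}\label{sec:chains}

In this article, a \emph{chain} has a finite set of states, an initial
state $x_0$, some \emph{terminal} states at which the process stops, and
a distribution $P(x,\cdot)$, called the \emph{row} of $x$, for each
non-terminal state $x$. We require that some terminal state be reachable
from every state. In sums over transitions $(x,y)$, the state $x$ is
always non-terminal.

Let $V(x)$ be the expected number of visits to $x$, which is finite. If
$x$ is terminal, this is the probability of stopping at $x$. The expected
number of steps is $\tau=\sum_{x,y}V(x)P(x,y)$. Counting the arrivals at
$y$ gives $V(y)=[y=x_0]+\sum_xV(x)P(x,y)$. Hence, for every real function
$\varphi$ on states,
\begin{equation}\label{eq:balance}
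  \sum_{z\text{ terminal}}V(z)\varphi(z)-\varphi(x_0)
  =\sum_{x,y}V(x)P(x,y)\big(\varphi(y)-\varphi(x)\big).
\end{equation}

\begin{definition}
  Let $k\in\N$ and $\Lambda\geq1$. A chain $P'$ is a
  \emph{$(k,\Lambda)$-perturbation} of $P$ if it has the same states,
  initial state and terminal states, differs from $P$ in at most $k$
  rows, and satisfies $P(x,y)/\Lambda\leq P'(x,y)\leq\Lambda P(x,y)$ for
  all transitions $(x,y)$.
\end{definition}

Quantities attached to $P'$ are written with a prime. The next lemma is a
classical consequence of the Markov chain tree theorem~\cite{LR}, and
estimates of this kind underlie the results on words~\cite{GW,DS}. We
give a direct proof, one formula of which is needed later.

\begin{lemma}\label{lem:ratio}
  If $P'$ is a $(k,\Lambda)$-perturbation of $P$, then
  $\Lambda^{-2k}V(z)\leq V'(z)\leq\Lambda^{2k}V(z)$ for every state $z$.
\end{lemma}
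\begin{proof}
  By changing one row at a time, we may assume that only the row of $x$
  changes. Let $\kappa$ be the probability of ever visiting $x$, and let
  $g(y)$ be the probability of never visiting $x$ when starting from $y$,
  with $g(x)=0$. Summing the geometric series of returns to $x$, we get
  \begin{equation}\label{eq:escape}
    V(x)=\frac{\kappa}{\sum_yP(x,y)g(y)}.
  \end{equation}
  For $z\neq x$, let $f(y)$ be the expected number of visits to $z$ when
  the chain is started from $y$ and stopped on reaching $x$, with
  $f(x)=0$. Then
  \[V(z)=f(x_0)+V(x)\sum_yP(x,y)f(y).\]
  None of $\kappa$, $g$ and $f$ depends on the row of $x$. Thus $V(x)$
  changes by a factor at most $\Lambda$, and $V(z)$ by a factor at most
  $\Lambda^2$.
\end{proof}

Now fix a terminal state, called the \emph{target}. Let $h(x)$ be the
probability of stopping at the target when $P$ is started from $x$, and
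let $p=h(x_0)$. Every non-terminal state $x$ satisfies
\begin{equation}\label{eq:harmonic}
  \sum_yP(x,y)\big(h(y)-h(x)\big)=0.
\end{equation}
We define the \emph{influence} of a transition $(x,y)$ as
\[\omega(x,y)=V(x)\,P(x,y)\,|h(y)-h(x)|.\]

\begin{lemma}\label{lem:influence}
  Influences have the following properties.
  \begin{enumerate}
  \item\label{it:single} For every transition, $\omega(x,y)\leq1$ and
    $\omega(x,y)\leq V(x)P(x,y)$.
  \item\label{it:total} $\sum_{x,y}\omega(x,y)\leq\sqrt{\tau p}$.
  \item\label{it:effect} If $P'$ is a $(k,\Lambda)$-perturbation of $P$,
    then
    \[|p'-p|\leq\Lambda^{2k}\sum_{P(x,y)>0}
      \Big|\frac{P'(x,y)}{P(x,y)}-1\Big|\,\omega(x,y).\]
  \end{enumerate}
\end{lemma}
\begin{proof}
  The bound $\omega(x,y)\leq V(x)P(x,y)$ holds because $h$ takes values
  in $[0,1]$. With $g$ as in~\eqref{eq:escape}, we have
  $h(y)=(1-g(y))h(x)+\xi$, where $\xi\in[0,g(y)]$ is the probability of
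  going from $y$ to the target without visiting $x$. Hence
  $|h(y)-h(x)|\leq g(y)$, and~\eqref{eq:escape} yields
  $\omega(x,y)\leq\kappa\leq1$.

  For the second item,
  \begin{align*}
    \Big(\sum_{x,y}\omega(x,y)\Big)^2
    &\leq\tau\sum_{x,y}V(x)P(x,y)\big(h(y)-h(x)\big)^2
    &&\text{(Cauchy--Schwarz)}\\
    &=\tau\sum_{x,y}V(x)P(x,y)\big(h(y)^2-h(x)^2\big)
    &&\text{(by \eqref{eq:harmonic})}\\
    &=\tau\,(p-p^2)
    &&\text{(by \eqref{eq:balance} with $\varphi=h^2$).}
  \end{align*}

  For the third item, apply~\eqref{eq:balance} to the chain $P'$ and to
  the function $h$ of the chain $P$. Together with~\eqref{eq:harmonic},
  this gives
  \[p'-p=\sum_{x,y}V'(x)\big(P'(x,y)-P(x,y)\big)\big(h(y)-h(x)\big).\]
  The terms with $P(x,y)=0$ vanish, and $V'(x)\leq\Lambda^{2k}V(x)$ by
  Lemma~\ref{lem:ratio}.
\end{proof}

The second item is a form of the bound on the variation of a martingale
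used by Aumann and Maschler for repeated games~\cite{AM}. Its consequence
below is an analogue of the inequality of O'Donnell and Servedio for
decision trees~\cite{OS}.

\begin{corollary}\label{cor:disjoint}
  Let $P_1,\ldots,P_m$ be $(k,\Lambda)$-perturbations of $P$ that modify
  pairwise disjoint sets of rows, and let $p_i$ be the probability that
  $P_i$ stops at the target. Then
  $\sum_{i}|p_i-p|\leq\Lambda^{2k+1}\sqrt{\tau p}$.
\end{corollary}
\begin{proof}
  Sum item~\ref{it:effect} of Lemma~\ref{lem:influence} over $i$. Each
  transition contributes for at most one $i$, and then
  $|P_i(x,y)/P(x,y)-1|\leq\Lambda$. Item~\ref{it:total} concludes.
\end{proof}

The square root cannot be improved. For instance, the fair walk on
$\{0,\ldots,6m\}$ started at $3m$ reaches $6m$ before $0$ with
probability $1/2$, and has $\tau=9m^2$. If, at any single position between
$2m$ and $4m$, a left move is made twice as likely as a right move, then
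this probability drops to at most $2/5$.

\section{Shrinking Trees}\label{sec:shrink}

Fix an automaton $\Ac$. The constants of this section depend only on
$\Ac$ and its alphabet. For $\lambda\in(0,1/2]$, let $\Ac_\lambda$ be the
process that, at each step, \emph{aborts} with probability $\lambda$ and
otherwise performs a step of $\Ac$. Its expected number of steps is at
most $1/\lambda$, from any configuration on any tree.

A \emph{piece} is a tree or a context of size at least $1$. It
\emph{occurs} in a tree as the set of descendants of a node (the node
included), from which the subtree at one strict descendant is removed if
the piece has a hole. A run can enter or leave such an occurrence only
through the edge above its root or the edge leading to its hole.

Accordingly, an \emph{entry} of a piece $u$ specifies a child number for
its root, a state, and a side. The side is either \emph{top}, meaning that
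the head starts at the root, or, if $u$ has a hole, \emph{bottom}, meaning
that it starts at the parent of the hole. An \emph{outcome} is $\acc$,
$\rej$, $\abo$, leaving above the root in a given state, or moving into
the hole in a given state. We write $B^\lambda_u(a,b)$ for the probability
that $\Ac_\lambda$, started in $u$ from entry $a$, has outcome $b$. For
example, $\Ac_\lambda$ accepts a tree $t$ with probability
$B^\lambda_t(a_0,\acc)$, where $a_0=(0,q_0,\text{top})$.

\begin{definition}
  The \emph{signature} of a piece $u$ consists of:
  \begin{itemize}
  \item the child number of its hole, or the fact that it has no hole;
  \item the set of pairs $(a,b)$, with $b\neq\abo$, such that $\Ac$ has
    outcome $b$ from entry $a$ with positive probability;
  \item the set of entries from which $\Ac$ runs forever inside $u$ with
    positive probability.
  \end{itemize}
\end{definition}

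\begin{lemma}\label{lem:signature}
  If $u$ and $u'$ have the same signature, then there is $\Lambda\geq1$
  such that $B^\lambda_{u'}(a,b)\leq\Lambda B^\lambda_u(a,b)$ for all
  $a$, $b$ and $\lambda\in(0,1/2]$.
\end{lemma}
\begin{proof}
  We show that the signature of $u$ determines $B^\lambda_u(a,b)$ up to a
  factor independent of $\lambda$. For $b\neq\abo$, this value is either
  always $0$, or lies between $B^{1/2}_u(a,b)>0$ and $1$. For $b=\abo$,
  it equals $1-\Ex[(1-\lambda)^\sigma]$, where
  $\sigma\in\{1,2,\ldots,\infty\}$ is the number of steps that $\Ac$
  needs to produce an outcome from $a$. If $\sigma$ is almost surely
  finite, then $\Ex[\sigma]$ is finite, as there are finitely many
  configurations, and the value lies between $\lambda$ and
  $\lambda\Ex[\sigma]$. Otherwise it lies between $\Pr[\sigma=\infty]>0$
  and $1$. The signature tells which case applies.
\end{proof}

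There are finitely many signatures. Choose a smallest piece for each of
them, and let $\hat u$ be the one chosen for the signature of $u$. Let $K$
be an integer greater than all the sizes $|\hat u|$, and let $D=2dK^2$. A
\emph{site} is an occurrence of a piece $u$ with $K\leq|u|\leq dK^2$. To
\emph{shrink} the site is to replace $u$ by $\hat u$. This strictly
decreases the size of the tree, and preserves the child numbers of all
nodes outside the site.

\begin{lemma}\label{lem:sites}
  Every tree of size $n\geq K$ has at least $n/D$ pairwise disjoint
  sites. Every context of size $n\geq2D$ has at least $n/(2D)$ pairwise
  disjoint sites that do not contain its hole.
\end{lemma}

The proof is an elementary count, given in Appendix~\ref{app:sites}. We
now transfer the results of Section~\ref{sec:chains} to trees.

\begin{proposition}\label{prop:shrink}
  There is a constant $M\geq1$ with the following property. Consider $m$
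  pairwise disjoint sites of a tree $t$, and let $t_i$ be obtained by
  shrinking the $i$-th one only. Let $\lambda\in(0,1/2]$, let $a$ be an
  entry and $b$ an outcome of $t$, and let $\tau$ be the expected number
  of steps of $\Ac_\lambda$ in $t$ from $a$. Then the numbers
  $\pi=B^\lambda_t(a,b)$ and $\pi_i=B^\lambda_{t_i}(a,b)$ satisfy
  \[\pi/M\leq\pi_i\leq M\pi\quad\text{for all $i$},\qquad\text{and}\qquad
    \sum_{i=1}^m|\pi_i-\pi|\leq M\sqrt{\tau\pi}.\]
\end{proposition}
\begin{proof}
  Only finitely many pieces have size at most $dK^2$. Hence a single
  constant $\Lambda$ works in Lemma~\ref{lem:signature} for all pairs
  $(u,\hat u)$ and $(\hat u,u)$ arising from sites.

  We describe the run of $\Ac_\lambda$ in $t$ from $a$ by a chain $P$ in
  which each stay inside a site is \emph{contracted} to one step. Its
  non-terminal states are the configurations at nodes outside the sites,
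  and the triples formed by a site, a state and a side. Its terminal
  states are the outcomes of $t$. A move into a site leads to the
  corresponding triple. The row of a triple is given by $B^\lambda_u$,
  where $u$ is the piece occurring there and the child number is that of
  the root of the site. Every row gives positive probability to $\abo$,
  so $P$ is indeed a chain. It stops at $b$ with probability $\pi$, and
  its expected number of steps is at most $\tau$.

  The same construction for $t_i$, with the new piece contracted in place
  of the old one, gives a chain $P_i$ on the same states. It differs from
  $P$ only in the rows of the $i$-th site, of which there are at most
  $k=2|Q|$. Thus $P_i$ is a $(k,\Lambda)$-perturbation of $P$, and these
  perturbations modify disjoint sets of rows. By Lemma~\ref{lem:ratio}
  and Corollary~\ref{cor:disjoint}, we can take $M=\Lambda^{2k+1}$.
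\end{proof}

\section{A Gap Theorem}\label{sec:gap}

We can now state the first of our two main results.

\begin{theorem}\label{thm:gap}
  If an automaton recognises a non-regular tree language with bounded
  error in time $T$, then there is $c>0$ such that $T(N)\geq cN^2$ for
  infinitely many $N$. In particular, every tree language recognised with
  bounded error in time $o(n^2)$, or in expected time $o(n^2)$, is
  regular.
\end{theorem}

The assumption of bounded error is essential: with a cut-point that is
not isolated, even one-way automata over words recognise non-regular
languages~\cite{Rabin}.

For the proof, let $\Ac$ recognise a non-regular language $L$ with error
$\eps$ in time $T$, and let $\gamma=1/2-\eps$. Given a size bound $N$, we
use the abort probability $\lambda=\gamma/T(N)$. An abort occurs during
the first $T(N)$ steps with probability at most $\gamma$. Hence
$\Ac_\lambda$ accepts a tree of size at most $N$ with probability at least
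$1/2$ if it is in $L$, and at most $1/2-\gamma$ otherwise. Therefore,
\begin{equation}\label{eq:gap}
  |B^\lambda_t(a_0,\acc)-B^\lambda_{t'}(a_0,\acc)|\geq\gamma
  \qquad\text{if $|t|,|t'|\leq N$, $t\in L$ and $t'\notin L$.}
\end{equation}
Call a site of a tree \emph{critical} if shrinking it changes whether the
tree belongs to $L$. By \eqref{eq:gap} and
Proposition~\ref{prop:shrink}, if a tree of size at most $N$ has $m$
pairwise disjoint critical sites, then $\gamma m\leq M\sqrt{1/\lambda}$,
that is,
\begin{equation}\label{eq:critical}
  T(N)\geq\gamma^3m^2/M^2.
\end{equation}

Since $L$ has infinitely many equivalence classes, there are arbitrarily
large trees that have minimal size in their class. Let $s$ be such a tree,
of size $n\geq2D$. It is enough to find $N\geq n$ with $T(N)\geq cN^2$,
for a constant $c>0$ independent of $s$.

By Lemma~\ref{lem:sites}, $s$ has at least $n/D$ pairwise disjoint sites.
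Let $s_i$ be obtained by shrinking the $i$-th one. As $s_i$ is smaller
than $s$, it is not equivalent to $s$. Let $C_i$ be a smallest context
that separates them. We distinguish two cases.

\medskip
\noindent\textbf{Some Context is Large.}
Suppose that $|C_i|\geq n$ for some $i$, and let $N=2|C_i|$. By
Lemma~\ref{lem:sites}, $C_i$ has at least $N/(4D)$ pairwise disjoint sites
that avoid its hole. Shrinking one of them gives a smaller context, which
no longer separates $s$ from $s_i$. So each of these sites is critical in
$C_i[s]$ or in $C_i[s_i]$. One of these two trees, both of size at most
$N$, thus has at least $N/(8D)$ pairwise disjoint critical sites.
By~\eqref{eq:critical},
\[T(N)\geq\frac{\gamma^3}{64D^2M^2}\,N^2.\]

\medskip
\noindent\textbf{All Contexts are Small.}
Suppose now that $|C_i|<n$ for all $i$. Let $N=2n$ and
$\lambda=\gamma/T(N)$, and write $B=B^\lambda_s$ and
$B_i=B^\lambda_{s_i}$. We cannot apply~\eqref{eq:critical}, because
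different sites of $s$ may be critical in different contexts. However, all
contexts observe $s$ through the matrix $B$, whose number $E$ of
coefficients does not depend on $s$.

Fix $i$, and consider the chain that describes $\Ac_\lambda$ on $C_i[s]$,
with the whole subtree $s$ contracted as in the proof of
Proposition~\ref{prop:shrink}. This subtree contributes $|Q|$ states,
which we identify with entries of $s$. Their transitions correspond to the
outcomes of $s$ and have the probabilities given by $B$. Let $V_i$ and
$\omega_i$ denote the expected visits and the influences in this chain,
for the target $\acc$.

By the first part of Proposition~\ref{prop:shrink}, the corresponding
chain for $C_i[s_i]$ is a $(|Q|,M)$-perturbation of this one. From
\eqref{eq:gap} and item~\ref{it:effect} of Lemma~\ref{lem:influence}, we
obtain an entry $a$ and an outcome $b$ such that $B(a,b)>0$ and
\[\Big|\frac{B_i(a,b)}{B(a,b)}-1\Big|\;\omega_i(a,b)\geq\eta,
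  \qquad\text{where }\eta=\frac{\gamma}{E\,M^{2|Q|}}.\]
The first factor is at most $M$. By item~\ref{it:single} of the same
lemma, the second factor is at most $1$ and at most $V_i(a)B(a,b)$.
Consequently,
\begin{equation}\label{eq:pair}
  |B_i(a,b)-B(a,b)|\geq\eta\,B(a,b)
  \qquad\text{and}\qquad V_i(a)\,B(a,b)\geq\eta/M.
\end{equation}

By the pigeonhole principle, the same pair $(a,b)$ is obtained for all $i$
in a set $I$ of at least $n/(DE)$ indices. Let $\pi=B(a,b)$, and let
$\tau$ be the expected number of steps of $\Ac_\lambda$ in $s$ from $a$.
The first inequality of~\eqref{eq:pair} and the second part of
Proposition~\ref{prop:shrink} give
\[\frac{n}{DE}\,\eta\pi\leq M\sqrt{\tau\pi},
  \qquad\text{hence}\qquad
  \tau\geq\Big(\frac{\eta n}{DEM}\Big)^2\pi.\]
Finally, pick $i\in I$. On $C_i[s]$, the process $\Ac_\lambda$ begins on
average $V_i(a)$ stays in $s$ with entry $a$. By the strong Markov
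property, their expected total duration is $V_i(a)\tau$. This cannot
exceed $1/\lambda$, so the second inequality of~\eqref{eq:pair} yields
\[\frac{T(N)}{\gamma}=\frac1\lambda\geq V_i(a)\,\tau
  \geq\Big(\frac{\eta n}{DEM}\Big)^2V_i(a)\,\pi
  \geq\frac{\eta^3}{4D^2E^2M^3}\,N^2.\]
In both cases the constant is independent of $s$, which proves
Theorem~\ref{thm:gap}.\qed

\section{Perfect Trees and Applications to Two-Way Automata}
\label{sec:perfect}

In this section, every inner node has exactly two children. Let $\Perf$ be
the set of trees whose leaves all have the same depth. Perfect trees of
different heights are not equivalent, so $\Perf$ is not regular. Our
second main result shows that Theorem~\ref{thm:gap} is optimal.

\begin{theorem}\label{thm:perfect}
  For every $\eps\in(0,1/2)$, the language $\Perf$ is recognised with
  error $\eps$ in expected time $O(n^2)$, by an automaton that only tosses
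  fair coins.
\end{theorem}

Consider a tree $t$ of size $n=2m+1$. The automaton accepts at once if
$t$ is a single leaf, so assume that $m\geq1$, and let $v_1,\ldots,v_m$ be
the inner nodes in infix order. The \emph{left arm} of an inner node $v$
is the path from $v$ to the rightmost leaf of its left subtree. Its
\emph{right arm} is the path to the leftmost leaf of its right subtree. We
denote their lengths by $\ell(v)$ and $r(v)$, and define the
\emph{defects} of $v$ and of $t$ by
\[\delta(v)=|\ell(v)-r(v)|\qquad\text{and}\qquad
  \Delta(t)=\sum_{i=1}^m\delta(v_i).\]
The arms of $v_i$ end at the $i$-th and $(i+1)$-th leaves, whose depths
thus differ by $\delta(v_i)$. Hence $t$ is perfect if and only if
$\Delta(t)=0$. Moreover, if $\mu(t)$ is the least depth of a leaf, then
\begin{equation}\label{eq:depth}
  \text{every leaf of $t$ has depth at most $\mu(t)+\Delta(t)$.}
\end{equation}

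\medskip
\noindent\textbf{Testing One Node.}
We first build a coin that is exactly fair at nodes without defect, and
biased in a fixed direction at all other nodes. It is a variant of
Freivalds' test~\cite{Freivalds}, in the form that compares squares with a
product (see~\cite{CL}). Let $\beta=16/9$.

\begin{lemma}\label{lem:coin}
  For every $\Gamma\geq2$, there is a finite-state procedure that, started
  at an inner node $v$, returns to $v$ with an answer \emph{backward} or
  \emph{forward}, in expected time $O(\beta^{\ell(v)})$. The ratio
  $\rho(v)=\Pr[\text{backward}\,]/\Pr[\text{forward}\,]$ is at least
  $\Gamma^{\delta(v)}$, and equals $1$ if $\delta(v)=0$.
\end{lemma}
\begin{proof}
  Let $\theta=3/4$. To \emph{probe} an arm, the automaton walks down along
  it, and gives up with probability $1-\theta$ before each edge. The probe
  succeeds if it reaches the leaf. In either case, the automaton returns
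  to $v$. For the left arm, if it has moved at all, it does so by climbing
  as long as the current node is a right child, and then once more. The
  right arm is symmetric. A probe takes constant expected time.

  In a \emph{round}, the automaton chooses one of the two arms uniformly
  and probes it, and then does the same again independently. The round is
  conclusive if both probes succeed. Its result is then \emph{backward} if
  the same arm was chosen twice, and \emph{forward} otherwise. Writing
  $\ell=\ell(v)$ and $r=r(v)$, these results have probabilities
  \[(\theta^{2\ell}+\theta^{2r})/4\qquad\text{and}\qquad
    2\theta^{\ell+r}/4,\]
  whose ratio is $\cosh(\alpha\delta(v))$, with $\alpha=\ln(4/3)$. A
  \emph{duel} repeats rounds until one is conclusive, and returns its
  result. On average it needs at most $4\theta^{-2\ell}=4\beta^\ell$
  rounds.

  Choose $k$ with $\cosh(\alpha)^k\geq\Gamma$. The procedure plays batches
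  of $k$ duels until some batch is unanimous, and returns the common
  result. A duel returns \emph{backward} with probability at least $1/2$,
  so the expected number of batches is at most $2^k$. Finally,
  $\rho(v)=\cosh(\alpha\delta(v))^k$. The function $\ln\cosh$ is convex
  and vanishes at $0$, so $\cosh(\alpha j)\geq\cosh(\alpha)^j$ for all
  $j\in\N$. Hence $\rho(v)\geq\Gamma^{\delta(v)}$.
\end{proof}

\noindent\textbf{Testing All Nodes.}
A single call to this procedure says little, since \emph{backward} has
probability $1/2$ even at a node without defect. We combine the calls
through a random walk, which multiplies their ratios. Hellman and
Cover~\cite{HC} use such walks on the states of a finite memory. Here the
position of the walk is stored in the position of the head.

The walk has positions $0,\ldots,2m+1$. For $1\leq i\leq m$, positions $i$
and $m+i$ are both represented by the node $v_i$, and are told apart by
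one bit of the state. To go from $v_i$ to $v_{i+1}$, the automaton
descends the right arm of $v_i$, climbs as long as the current node is a
right child, and then climbs once more. This last move is impossible
exactly when $i=m$. In that case, according to the stored bit, it either
has reached position $2m+1$, or goes to position $m+1$ at $v_1$, the
parent of the leftmost leaf. Backward moves are symmetric.

A walk starts at position $1$. It \emph{wins} on reaching $2m+1$, and
\emph{loses} on reaching $0$. We use two kinds of walks:
\begin{itemize}
\item the \emph{control walk} chooses every move with a fair coin;
\item the \emph{test walk} chooses its move at a position $i\leq m$ by
  running the procedure of Lemma~\ref{lem:coin} at $v_i$, and uses a fair
  coin at the other positions.
\end{itemize}
For either walk, let $f_i$ and $b_i$ be the probabilities of moving
forward and backward from position $i$. Let $R_0=1$ and
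$R_i=R_{i-1}b_i/f_i$ for $1\leq i\leq2m$. Notice that $b_i\geq1/2$, so
that $R_i\geq1$.

\begin{lemma}\label{lem:win}
  The control walk wins with probability $1/n$. The test walk wins with
  probability $1/n$ if $t$ is perfect, and with probability at most
  $2\Gamma^{-\Delta(t)}/n$ in all cases.
\end{lemma}
\begin{proof}
  Let $\varphi(j)=\sum_{i<j}R_i$. Since $f_jR_j=b_jR_{j-1}$, the expected
  change of $\varphi$ in a move is zero. By~\eqref{eq:balance}, the
  probability of winning is
  $\varphi(1)/\varphi(2m+1)=1/\sum_{i=0}^{2m}R_i$. This equals $1/n$ when
  all moves are fair. For the test walk, each of the $m+1\geq n/2$ terms
  $R_m,\ldots,R_{2m}$ is at least $\Gamma^{\Delta(t)}$.
\end{proof}

The running time requires more care. An arm can have length $\Omega(n)$,
and a single call to Lemma~\ref{lem:coin} can then take exponential time.
The next proof shows that a long left arm is paid for either by a large
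subtree, or by earlier defects that make the walk unlikely to reach it.

\begin{lemma}\label{lem:time}
  On every tree of size $n$, each of the two walks takes $O(n)$ steps of
  the automaton on average.
\end{lemma}
\begin{proof}
  Let $V_i$ be the expected number of visits to position $i$. Let $c_i$ be
  the expected number of arrivals at $i$ from $i-1$, where the start
  counts as an arrival at $1$, so that $c_1=1$. Each move from $i$ to
  $i-1$ is preceded by its own arrival from $i-1$, hence $b_iV_i\leq c_i$.
  It follows that $c_{i+1}=f_iV_i\leq c_if_i/b_i$, and by induction that
  $c_i\leq1/R_{i-1}$. Therefore,
  \begin{equation}\label{eq:visits}
    V_i\leq2/R_{i-1}\leq2\qquad\text{for $1\leq i\leq2m$.}
  \end{equation}

  We first count the steps spent travelling between positions. Going
  between $v_i$ and $v_{i+1}$ costs $O(r(v_i)+\ell(v_{i+1}))$. Every edge
  lies on at most one left arm and one right arm, so these costs add up to
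  $O(n)$. The remaining moves start from positions $1$, $m$, $m+1$ and
  $2m$, and cost $O(n)$ each. By~\eqref{eq:visits}, the expected travel
  time is $O(n)$.

  It remains to count the steps spent in the procedure of
  Lemma~\ref{lem:coin} during the test walk. By~\eqref{eq:visits}, their
  expected number is $O\big(\sum_{i=1}^m\beta^{\ell(v_i)}/R_{i-1}\big)$.
  Let $t_i$ be the left subtree of $v_i$. Its inner nodes all precede
  $v_i$, so $R_{i-1}\geq\Gamma^{\Delta(t_i)}$. By~\eqref{eq:depth} applied
  to $t_i$, we have $\ell(v_i)\leq1+\mu(t_i)+\Delta(t_i)$. Since
  $\beta\leq\Gamma$,
  \[\beta^{\ell(v_i)}/R_{i-1}\leq\beta^{1+\mu(t_i)}.\]
  Let $n_j$ be the number of nodes of $t$ whose subtree $s$ satisfies
  $\mu(s)\geq j$. A node counted in $n_{j+1}$ has two children counted in
  $n_j$, so $n_j\leq n/2^j$. The subtrees $t_i$ have distinct roots, and
  $\beta<2$. Thus
  \[\sum_{i=1}^m\beta^{1+\mu(t_i)}
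    \leq\beta n\sum_{j\geq0}(\beta/2)^j=16n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
  Let $\eta\leq\eps$ be a power of $1/2$, and take any
  $\Gamma\geq2/\eta^2$. The automaton repeats the following experiment
  until it halts. With probability $\eta$, it runs the control walk, and
  rejects if the walk wins. With probability $1-\eta$, it runs the test
  walk, and accepts if the walk wins.

  Let $w$ be the probability that the test walk wins. The automaton
  accepts with probability
  \[\frac{(1-\eta)w}{(1-\eta)w+\eta/n}.\]
  By Lemma~\ref{lem:win}, this is $1-\eta$ if $t$ is perfect, and in all
  cases
  \begin{equation}\label{eq:accept}
    \Pr[\text{$t$ is accepted}]\leq wn/\eta\leq(2/\eta)\,\Gamma^{-\Delta(t)}.
  \end{equation}
  The last bound is at most $\eta$ when $t$ is not perfect.

  The experiments are independent, and each one halts the automaton with
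  probability at least $\eta/n$. Each takes expected time $O(n)$ by
  Lemma~\ref{lem:time}, including the return to $v_1$. By Wald's identity,
  the total expected time is $O(n^2)$.
\end{proof}

For this particular language, the matching lower bound holds at all sizes.

\begin{corollary}
  If $\Perf$ is recognised with bounded error in time $T$, then
  $T(N)\geq cN^2$ for some $c>0$ and all large $N$.
\end{corollary}
\begin{proof}
  The largest perfect tree of size at most $N$ has size at least $N/2$.
  For large $N$, it therefore has at least $N/(2D)$ pairwise disjoint
  sites. Shrinking one of them removes between $1$ and $dK^2$ nodes, which
  for large $N$ leaves a size that is not of the form $2^h-1$. All these
  sites are thus critical, and~\eqref{eq:critical} applies.
\end{proof}

\noindent\textbf{Two-Way Automata on a Branch.}
The branches of a perfect tree have logarithmic length, so that
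exponential time on a branch is affordable. Label the inner nodes with
letters of a finite alphabet. For $e\geq1$, let $w_e(t)$ be the word read
downwards on the inner nodes of the leftmost branch whose depth is a
multiple of $e$.

\begin{corollary}
  Let $W$ be a word language recognised with bounded error by a two-way
  probabilistic automaton that halts almost surely on every input. For
  some $e\geq1$, the tree language $\{t\in\Perf\mid w_e(t)\in W\}$ is
  recognised with bounded error in expected time $O(n^2)$.
\end{corollary}
\begin{proof}
  Let $\Bc$ be the automaton for $W$, with error $\eps'$. On a word of
  length $j$, from every reachable configuration, $\Bc$ can halt within
  $O(j+1)$ steps, each of probability bounded below by a positive
  constant. Its expected time is therefore at most $c^{j+1}$, for some
  $c\geq2$.

  Take $e\geq\log_2c$. Run the automaton of Theorem~\ref{thm:perfect},
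  with $\eta+\eps'<1/2$ and with $\Gamma\geq c$. If it accepts, return to
  the root and simulate $\Bc$ on $w_e(t)$, at a constant cost per step.
  The error is at most $\eta+\eps'$. Since $\mu(t)\leq\log_2n$, it follows
  from~\eqref{eq:depth} that $|w_e(t)|\leq(\log_2n)/e+\Delta(t)+1$. The
  simulation thus takes expected time $O(n\,c^{\Delta(t)})$.
  By~\eqref{eq:accept}, it is started with probability
  $O(\Gamma^{-\Delta(t)})$, so it adds only $O(n)$ to the expected time.
\end{proof}

\section{Conclusion}

Over trees, bounded-error probabilistic automata first recognise
non-regular languages in quadratic time. A natural question is what
happens above this threshold. We do not know whether some tree language is
recognisable in polynomial expected time but not in quadratic expected
time.

A second direction is to allow non-deterministic states next to the
probabilistic ones. Our lower bound compares many perturbations with a
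single Markov chain. With non-determinism, each modified tree may call for
its own strategy, and no such common chain is available.

Finally, the results of Section~\ref{sec:chains} make no reference to
trees. The gap theorem uses trees through the Myhill--Nerode theorem, and
through the existence of linearly many small pieces with a bounded
interface. It would be interesting to find out which classes of graphs
admit a similar gap for graph-walking automata.

\appendix

\section{Finding many disjoint sites}\label{app:sites}

We prove Lemma~\ref{lem:sites}. Let $t$ be a tree of size $n\geq K$. Call
a node \emph{heavy} if its subtree has at least $K$ nodes. The heavy nodes
form a tree $H$ that contains the root. The \emph{cell} of a heavy node
consists of this node and of the subtrees of its children that are not
heavy. The cells partition $t$, and each has at most $1+d(K-1)\leq dK$
nodes. Hence $n\leq dK|H|$.

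Let $m_0$ be the number of leaves of $H$. The cell of such a leaf is a
whole subtree of $t$, of size between $K$ and $dK$, so it is a site.

Fewer than $2m_0$ nodes of $H$ have a number of heavy children different
from $1$. The other nodes of $H$ form maximal downward paths. Each of
these paths ends just above a different node of the first kind, so there
are fewer than $2m_0$ of them. Cut each path into segments of $K$
consecutive nodes, leaving out at most $K-1$ nodes, and let $m_1$ be the
total number of segments. The cells of a segment form an occurrence of a
context, whose hole is at the heavy child of its last node. Its size is
between $K$ and $dK^2$, so it is a site as well.

These $m_0+m_1$ sites are pairwise disjoint, and
\[|H|\leq2m_0+Km_1+2m_0(K-1)\leq2K(m_0+m_1).\]
Therefore $m_0+m_1\geq n/(2dK^2)=n/D$.

For a context of size $n\geq2D$, apply the same argument with the hole
treated as an ordinary leaf, and discard the site that contains this leaf,
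if there is one. At least $n/D-1\geq n/(2D)$ sites remain.\qed

\end{document}
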